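\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Trimming sets of multiples:\\ a short proof of Besicovitch detautification}
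\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $\sB\subseteq\N$ is Besicovitch if its set of multiples has natural density. Dymek, Kasjan and Ku\l{}aga-Przymus proved that a Besicovitch set can have any prescribed tautification $\sB'$, and that a taut Besicovitch set can have any prescribed minimalization $\sB^*$. They deduced that exactly six combinations of the Besicovitch property occur for $\sB,\sB',\sB^*$. We give short proofs of these results. For a taut set $\sC$, the explicit set $\{cm: c\in\sC,\ m>2^c\}$ is Besicovitch and has tautification $\sC$. One application of inclusion--exclusion replaces Erd\H{o}s' density criterion and the estimates for primes in arithmetic progressions. All six combinations, with the three sets pairwise distinct, then come from a single construction.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}
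\subsection{Setting}

\paragraph{Sets of multiples}
For $\sB\subseteq\N=\{1,2,\dots\}$, write $\cM_\sB=\bigcup_{b\in\sB}b\Z$ and $\cF_\sB=\Z\setminus\cM_\sB$. The symbols $d$, $\dl$, $\du$, $\delta$ and $d^*$ stand for the natural, lower, upper, logarithmic and upper Banach density of the positive part of a set of integers. By a theorem of Davenport and Erd\H{o}s~\cite{DE}, $\delta(\cM_\sB)$ always exists. Besicovitch~\cite{Bes} showed that $d(\cM_\sB)$ need not exist. When it does, $\sB$ is called \textbf{Besicovitch}.

\paragraph{Dynamics}
The \textbf{$\sB$-free subshift} is the orbit closure of $\eta_\sB=\mathbf{1}_{\cF_\sB}\in\{0,1\}^\Z$ under the shift. Let $(N_k)$ be any sequence realizing $\dl(\cM_\sB)$. Every finite block has a limiting frequency in $\eta_\sB$ along the intervals $[1,N_k]$. These frequencies do not depend on $(N_k)$, and they define the \textbf{Mirsky measure} $\nu_\sB$; see \cite[Theorem~4.1]{DKKL}.

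\paragraph{Tautification and minimalization}
A set $\sB$ is called:
\begin{itemize}
\item \textbf{primitive} if none of its elements divides another;
\item \textbf{taut} if removing any one element lowers $\delta(\cM_\sB)$;
\item \textbf{minimal} if it is primitive and $\eta_\sB$ is Toeplitz, that is, every $t\in\Z$ lies in a progression $t+s\Z$, $s\in\N$, on which $\eta_\sB$ is constant.
\end{itemize}
The \textbf{tautification} $\sB'$ is the unique taut set with $\nu_{\sB'}=\nu_\sB$; see \cite[Theorems~C and~L]{DKKL}. The \textbf{minimalization} $\sB^*$ is the unique minimal set such that every finite block of $\eta_{\sB^*}$ occurs in $\eta_\sB$. It generates the unique minimal subsystem of the $\sB$-free subshift. These are the definitions of \cite[Section~1.1]{DKK}, where references to their origins are given.

\subsection{The question and main results}
Following~\cite{DKK}, attach to $\sB$ a triple $ijk\in\{0,1\}^3$. Its entries refer to $\sB$, $\sB'$ and $\sB^*$, in this order, and an entry is $1$ when the set is Besicovitch. By \cite[Lemma~4.18]{DKKL},
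\begin{equation}\label{obstruction}
\sB'\text{ is Besicovitch}\quad\Longrightarrow\quad\sB\text{ is Besicovitch},
\end{equation}
so $ij\neq01$. Dymek, Kasjan and Ku\l{}aga-Przymus~\cite{DKK} asked whether the other six triples occur, and showed that they do. Their answer rests on the following two theorems, which we reprove.

\begin{Thx}[\cite{DKK}]\label{thmA}
If $\sC$ is taut, then $\sC=\sB'$ for some Besicovitch set $\sB$.
\end{Thx}

\begin{Thx}[\cite{DKK}]\label{thmB}
If $\sD$ is minimal, then $\sD=\sB^*$ for some taut Besicovitch set $\sB$.
\end{Thx}

In \cite[Section~5]{DKK}, the six triples are also realized with $\sB,\sB',\sB^*$ pairwise distinct, by six separate examples. We obtain them together, and with $\sB^*$ prescribed.

\begin{Thx}\label{thmC}
Let $\sD$ be a nonempty minimal set and let $ij\in\{11,10,00\}$. There is a primitive set $\sB$ whose triple begins with $ij$, such that $\sB^*=\sD$ and $\sB,\sB',\sB^*$ are pairwise distinct. Consequently, a triple $ijk$ occurs if and only if $ij\neq01$.
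\end{Thx}

The remaining main result of~\cite{DKK} says that $d^*(\cM_{\sB'}\setminus\cM_\sB)$ can be positive when $\sB$ and $\sB'$ are Besicovitch. We recover it in the following form.

\begin{Thx}\label{thmD}
For every $\vep>0$ there is a set $\sB$ such that $\sB$ and $\sB'$ are Besicovitch and $d^*(\cM_{\sB'}\setminus\cM_\sB)>1-\vep$.
\end{Thx}

\subsection{The method and earlier work}
The only earlier proof of Theorem~\ref{thmA} known to us is the one in~\cite{DKK}. It replaces the $i$th element $e_i$ of $\sC$ by $e_i\sA_i$, where $\sA_i$ consists of large primes congruent to $2^i+1$ modulo $2^{i+1}$. The union is shown to be Besicovitch in \cite[Theorem~4.1]{DKK}, by checking Erd\H{o}s' criterion~\cite{Erdos} with a Mertens estimate in each progression. Its tautification is then identified through Behrend sets and the ordering of taut subsystems.

We instead keep \emph{all} large multiples of each element, and take
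\[
\sB=\{cm: c\in\sC,\ m>2^c\}.
\]
The elements of $\sB$ below $x$ come from so few $c\in\sC$ that inclusion--exclusion counts the multiples of these $c$ with error $o(x)$. This gives the density, and $\sB'=\sC$ follows from the definition of the Mirsky measure. No primes are involved. Apart from the facts behind the definitions, the only result used is the Davenport--Erd\H{o}s theorem, which~\cite{DKK} uses as well.

Removing a finite part from each of countably many sets, so that their union has the expected density, is a classical device. It is known as the additive property of density; see Buck~\cite{Buck} and Freedman and Sember~\cite{FS}. Our observation is that, applied to the progressions $c\N$, it again produces a set of multiples. Cutoffs that leave only finitely many elements of $\sC$ visible also appear in \cite[Proposition~6.1]{DKK}, where they make $\du(\cM_{\sB'}\setminus\cM_\sB)$ positive.

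For Theorems~\ref{thmB} and~\ref{thmD} we use thin sets of the same kind as in~\cite{DKK}, and only the verifications are shorter. Theorem~\ref{thmC} needs one more input, the existence of a non-Besicovitch set~\cite{Bes}.

\subsection{Organization of the paper}
Section~\ref{prelim} contains two standard facts. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{main}, Theorem~\ref{thmC} in Section~\ref{triples}, and Theorem~\ref{thmD} in Section~\ref{banach}. Section~\ref{primes} is a supplement on which none of these depends. It gives a short proof of \cite[Theorem~4.1]{DKK} itself, with the congruence conditions removed.

\section{Preliminaries}\label{prelim}

\paragraph{Densities}
We use the Davenport--Erd\H{o}s theorem in the following form.

\begin{theorem}[\cite{DE}]\label{DE}
Every $\sB\subseteq\N$ satisfies
$\delta(\cM_\sB)=\dl(\cM_\sB)=\sup_K d(\cM_{\sB\cap[1,K]})$.
\end{theorem}

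\paragraph{Canonical sets}
The elements of $\sB$ with no proper divisor in $\sB$ form a primitive set $\sB^{prim}$ with the same multiples. Passing to $\sB^{prim}$ therefore preserves $\sB'$, $\sB^*$ and the Besicovitch property. The tautification satisfies
\begin{equation}\label{tautification}
\cM_\sB\subseteq\cM_{\sB'}\qquad\text{and}\qquad\dl(\cM_\sB)=\dl(\cM_{\sB'}).
\end{equation}
The inclusion is part of \cite[Theorem~C]{DKKL}, and both lower densities equal the Mirsky measure of the one-letter block $0$. Implication~\eqref{obstruction} is immediate from~\eqref{tautification}.

\paragraph{Thin sets}
A set $\sT\subseteq\N$ is \textbf{thin} if $\sum_{a\in\sT}1/a<\infty$. The next lemma is well known (see~\cite{DKKL}). It is not needed for Theorem~\ref{thmA}.

\begin{lemma}\label{thin}
A primitive thin set $\sT$ is Besicovitch and taut.
\end{lemma}

\begin{proof}
Put $r_K=\sum_{a\in\sT,\,a>K}1/a$. Then $\du(\cM_\sT)\leq d(\cM_{\sT\cap[1,K]})+r_K\leq\dl(\cM_\sT)+r_K$. Since $r_K\to0$, the set $\sT$ is Besicovitch.

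Fix $b\in\sT$, choose $K$ with $br_K<1$, and consider the numbers $bm$ with $m\equiv1\pmod{K!}$. An element $a\in\sT\setminus\{b\}$ divides $bm$ exactly when $a/\gcd(a,b)$ divides $m$, and $a/\gcd(a,b)>1$ by primitivity. For $a\leq K$ this never happens. For $a>K$ it happens for a proportion at most $b/a$ of these $m$. Hence
\[
d(\cM_{S\cup\{b\}})-d(\cM_S)\geq\frac{1-br_K}{b\,K!}>0
\]
for every finite $S\subseteq\sT\setminus\{b\}$. Theorem~\ref{DE} gives $\delta(\cM_\sT)>\delta(\cM_{\sT\setminus\{b\}})$.
\end{proof}

\section{Besicovitch detautification and deminimalization}\label{main}

\subsection{Detautification}
Call $\sB$ a \textbf{trimming} of $\sA$ if $\cM_\sB\subseteq\cM_\sA$ and $a\N\setminus\cM_\sB$ is finite for each $a\in\sA$. We show that trimming preserves the tautification, and that every set has a Besicovitch trimming.

\begin{lemma}\label{trim}
If $\sB$ is a trimming of $\sA$, then $\dl(\cM_\sB)=\dl(\cM_\sA)$ and $\sB'=\sA'$.
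\end{lemma}

\begin{proof}
For each $K$, the set $\cM_\sB$ contains all but finitely many positive elements of $\cM_{\sA\cap[1,K]}$. So $\dl(\cM_\sB)\geq\dl(\cM_\sA)$ by Theorem~\ref{DE}, and equality holds because $\cM_\sB\subseteq\cM_\sA$.

It follows that a sequence $(N_k)$ realizing $\dl(\cM_\sA)$ also realizes $\dl(\cM_\sB)$, and that $\eta_\sA$ and $\eta_\sB$ differ at $o(N_k)$ positions of $[1,N_k]$. Every block thus has the same limiting frequency in both sequences. This means that $\nu_\sB=\nu_\sA$, so $\sB'=\sA'$.
\end{proof}

\begin{lemma}\label{key}
For every $\sA\subseteq\N$, the set
\[
\widetilde{\sA}:=\{am: a\in\sA,\ m\in\N,\ m>2^a\}
\]
is a Besicovitch trimming of $\sA$.
\end{lemma}

\begin{proof}
Clearly $\widetilde{\sA}$ is a trimming of $\sA$, and $\cM_{\widetilde{\sA}}\cap\N=\widetilde{\sA}$. Given $x\geq2$, define $K\in\N$ by $K2^K\leq x<(K+1)2^{K+1}$, and put $S=\sA\cap[1,K]$. If $am\leq x$ and $m>2^a$, then $a\leq K$. Hence $\widetilde{\sA}\cap[1,x]\subseteq\cM_S$, and inclusion--exclusion gives
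\[
|\widetilde{\sA}\cap[1,x]|
\leq\sum_{\emptyset\neq I\subseteq S}(-1)^{|I|+1}\Big\lfloor\frac{x}{\lcm I}\Big\rfloor
\leq x\,d(\cM_S)+2^K
\leq x\Big(\dl(\cM_\sA)+\frac1K\Big).
\]
Since $K\to\infty$ with $x$, we get $\du(\cM_{\widetilde{\sA}})\leq\dl(\cM_\sA)$. By Lemma~\ref{trim}, the right-hand side equals $\dl(\cM_{\widetilde{\sA}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The set $\sB=\widetilde{\sC}$ is Besicovitch by Lemma~\ref{key}, and $\sB'=\sC'=\sC$ by Lemma~\ref{trim}.
\end{proof}

\subsection{Deminimalization}
Let $\sD$ be a nonempty minimal set. Take a sequence $(c_j)$ in $\sD$ in which every element appears infinitely often. Choose distinct primes $p_j>c_j$ with $\sum_j1/p_j<\infty$, and put
\begin{equation}\label{defT}
\sT=\{c_jp_j: j\geq1\}.
\end{equation}
This set is thin. It is also primitive, by the following observation (compare the end of the proof of \cite[Theorem~4.1]{DKK}):
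\begin{equation}\label{primitive}
\text{if $\sD$ is primitive, then so is }\{cp: c\in\sD,\ p>c\text{ prime}\}.
\end{equation}
Indeed, suppose that $cp\mid eq$ for two such products. The largest prime factor of $eq$ is $q$, so $c<p\leq q$. Thus $c$ is coprime to $q$ and divides $e$. This forces $c=e$ and then $p=q$.

The next lemma carries out the Chinese remainder argument indicated in \cite[Section~2.2]{DKK}.

\begin{lemma}\label{blocks}
If $\cM_\sB\subseteq\cM_\sD$ and $b\N\setminus\cM_\sB$ is finite for every $b\in\sT$, then $\sB^*=\sD$.
\end{lemma}

\begin{proof}
Let $I\subseteq\Z$ be a finite interval. We must find the block $\eta_\sD|_I$ in $\eta_\sB$. For each $t\in I\cap\cM_\sD$, pick $c(t)\in\sD$ dividing $t$. As $\eta_\sD$ is Toeplitz, there is $s\in\N$, divisible by every $c(t)$, such that $t+s\Z\subseteq\cF_\sD$ for all $t\in I\cap\cF_\sD$. Pick distinct primes $p(t)>s$ with $c(t)p(t)\in\sT$. The Chinese remainder theorem provides arbitrarily large $k$ with
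\[
k\equiv0\pmod s,\qquad k\equiv-t\pmod{p(t)}\quad\text{for }t\in I\cap\cM_\sD.
\]
If $t\in I\cap\cF_\sD$, then $k+t\in\cF_\sD\subseteq\cF_\sB$. If $t\in I\cap\cM_\sD$, then $c(t)p(t)\mid k+t$, so $k+t\in\cM_\sB$ once $k$ is large. Hence $\eta_\sB(k+t)=\eta_\sD(t)$ for all $t\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $\sD=\emptyset$ the empty set works. Otherwise $\sT$ is Besicovitch and taut by Lemma~\ref{thin}, and $\sT^*=\sD$ by Lemma~\ref{blocks}.
\end{proof}

\section{Realizable triples}\label{triples}
Throughout this section, $\sE$ is a fixed non-Besicovitch set~\cite{Bes}.

\subsection{Keller's example}
As in~\cite{DKK}, the triples ending in $0$ rely on a result of Keller. For completeness we include a condensed version of his construction.

\begin{proposition}[{Keller \cite[Theorem~1]{Keller}}]\label{keller}
There is a minimal set which is not Besicovitch.
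\end{proposition}

\begin{proof}
Let $0<\vep<\du(\cM_\sE)-\dl(\cM_\sE)$. Since $\prod_p(1-1/p)=0$, for each $n\in\N$ there is a finite set $P_n$ of primes greater than $n$ with $d(\cF_{P_n})<\vep2^{-n}$. Choose an integer $m_n\geq\max P_n$ such that $|\cF_{P_n}\cap[1,x]|\leq\vep2^{-n}x$ for $x\geq m_n$. Put
\[
R=\bigcup_{n\geq1}\big(\cF_{P_n}\cap(m_n,\infty)\big),\qquad
\sD=\big((\cM_\sE\cap\N)\setminus R\big)^{prim}.
\]
Then $|R\cap[1,x]|\leq\vep x$ for all $x\geq1$, so
$\du(\cM_\sD)\geq\du(\cM_\sE)-\vep>\dl(\cM_\sE)\geq\dl(\cM_\sD)$.

Every point of $\cM_\sD$, including $0$, lies in a progression contained in $\cM_\sD$. By symmetry, it remains to show that $n+m_n!\,\Z\subseteq\cF_\sD$ for positive $n\in\cF_\sD$. Suppose that $b\in\sD$ divides an element of this progression. Each prime in $P_n$ divides $m_n!$ but not $n$, so $b\in\cF_{P_n}$. Since $b\notin R$, we have $b\leq m_n$. Then $b$ divides $m_n!$ and hence $n$, a contradiction.
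\end{proof}

\subsection{One construction for all six triples}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $c\in\sD$. Since $\cM_{c\sE}=c\cM_\sE$, we have
\[
\alpha:=\dl(\cM_{c\sE})<\beta:=\du(\cM_{c\sE})\leq1/c\leq\dl(\cM_\sD).
\]
Take $\sT$ as in~\eqref{defT} with $\sum_j1/p_j<\beta-\alpha$, and put $\sA=\sT\cup c\sE$. Then $\cM_\sA\subseteq\cM_\sD$ and
\begin{equation}\label{gap}
\dl(\cM_\sA)\leq\alpha+\sum_j\frac1{p_j}<\beta\leq\min\big\{\du(\cM_\sA),\,\dl(\cM_\sD)\big\}.
\end{equation}
So $\sA$ is not Besicovitch, and by~\eqref{obstruction} neither is $\sA'$. The set $\sA^\circ=(\cM_\sA\cap\N)\setminus\{\min\sA\}$ has the same multiples as $\sA$, except for $\pm\min\sA$. It is therefore a non-Besicovitch trimming of $\sA$. Lemmas~\ref{thin} and~\ref{trim}--\ref{blocks} now give the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
ij & \sB & \sB' & \sB^*\\ \hline
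11 & \widetilde{\sT} & \sT & \sD\\
10 & \widetilde{\sA} & \sA' & \sD\\
00 & \sA^\circ & \sA' & \sD
\end{array}
\]

In each row, $\dl(\cM_\sB)=\dl(\cM_{\sB'})\leq\dl(\cM_\sA)<\dl(\cM_\sD)$ by~\eqref{tautification} and~\eqref{gap}. Moreover, $\cM_{\sB'}\setminus\cM_\sB$ contains $\min\sT$ in the first row and $\min\sA$ in the other two. Thus $\sB,\sB',\sB^*$ have pairwise distinct sets of multiples. Replacing $\sB$ by $\sB^{prim}$ proves the first assertion.

The choice $\sD=\{1\}$ yields $111$, $101$ and $001$. The set from Proposition~\ref{keller} yields $110$, $100$ and $000$. The other two triples are excluded by~\eqref{obstruction}.
\end{proof}

\section{Upper Banach density of \texorpdfstring{$\cM_{\sB'}\setminus\cM_\sB$}{the difference}}\label{banach}
We follow the plan of \cite[Section~6.2]{DKK}, which is to detautify a primitive thin set of positive upper Banach density.

\begin{proof}[Proof of Theorem~\ref{thmD}]
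Take an integer $q\geq4$ with $2/(q-1)<\vep$. Put
\[
J_i=(q^{2i},q^{2i}+q^i]\cap\N,\qquad\sC=\Big(\bigcup_{i\geq1}J_i\Big)^{prim}.
\]
We have $\sum_i\sum_{a\in J_i}1/a\leq1/(q-1)$, so $\sC$ is Besicovitch and taut by Lemma~\ref{thin}. Hence $\sB=\widetilde{\sC}$ is Besicovitch and $\sB'=\sC$. Since $\sC$ is primitive, $\sC\subseteq\cM_{\sB'}\setminus\cM_\sB$.

No element of $J_i$ divides another. So each element of $J_i\setminus\sC$ has a divisor in some $J_h$ with $h<i$, and
\[
|J_i\setminus\sC|\leq\sum_{h<i}\sum_{a\in J_h}\Big(\frac{q^i}{a}+1\Big)\leq\frac{2q^i}{q-1}.
\]
As $|J_i|=q^i\to\infty$, we conclude that $d^*(\sC)\geq1-2/(q-1)>1-\vep$.
\end{proof}

\section{A supplement on rescaled sets of primes}\label{primes}
The following statement is \cite[Theorem~4.1]{DKK} without the assumption that the primes in $\sA_i$ are congruent to $2^i+1$ modulo $2^{i+1}$.

\begin{theorem}\label{patterns}
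For every sequence $(e_i)$ in $\N$ there are integers $K_i$ such that $\sB=\bigcup_ie_i\sA_i$ is Besicovitch for all sets of primes $\sA_i\subseteq[K_i,\infty)$. If $\{e_i:i\geq1\}$ is primitive, then so is $\sB$.
\end{theorem}

About the distribution of primes we need only $\pi(x)=o(x)$. The first step of the proof is the first-occurrence argument familiar from the conditional Borel--Cantelli lemma.

\begin{proof}
Put $L_n=n!\,e_1\cdots e_n$. Choose $K_1<K_2<\cdots$ such that $K_n>e_n$ and $L_n(\pi(x)+1)\leq x/n$ for $x\geq K_n$. The assertion about primitivity follows from~\eqref{primitive}.

Let $\mu$ be the Haar probability measure on $\hZ=\prod_p\Z_p$. Put
\[
G=\bigcup_{b\in\sB}b\hZ,\qquad U_p=\bigcup_{i:\,p\in\sA_i}e_i\hZ\quad(p\text{ prime}).
\]
Then $\mu(G)=\dl(\cM_\sB)$ by Theorem~\ref{DE}. Since $e_i<p$ for $p\in\sA_i$, we have $G=\bigcup_p(U_p\cap p\hZ)$, and $U_p$ depends only on the coordinates at primes below $p$.

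\smallskip\noindent\emph{A convergent series.}
The set $V_p=U_p\setminus\bigcup_{q<p}(U_q\cap q\hZ)$, where $q$ runs over primes, also depends only on those coordinates. It is therefore independent of $p\hZ$. It contains $U_p\setminus G$, and the sets $V_p\cap p\hZ$ are pairwise disjoint. Hence
\begin{equation}\label{series}
\sum_p\frac{\mu(U_p\setminus G)}{p}\leq\sum_p\mu(V_p\cap p\hZ)\leq1.
\end{equation}

\smallskip\noindent\emph{Counting in residue classes.}
Let $K_n\leq x<K_{n+1}$. For $\omega\in\hZ$, let $N(\omega)$ count the $m\in\cM_\sB\cap[1,x]$ with $m\equiv\omega\pmod{L_n}$. Then $|\cM_\sB\cap[1,x]|=L_n\int N\,d\mu$. On $G$ we use the bound $N\leq x/L_n+1$.

Suppose that $\omega\notin G$, that $m$ is counted by $N(\omega)$, and that $e_ip\mid m$ with $p\in\sA_i$. Then $K_i\leq p\leq x$, so $i\leq n$. Thus $e_i\mid L_n$, and so $\omega\in U_p$. Also $p\nmid L_n$, since otherwise $\omega\in U_p\cap p\hZ\subseteq G$. In particular $p>n$, and the conditions $p\mid m$, $m\equiv\omega\pmod{L_n}$ determine $m$ modulo $pL_n$. Therefore
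\[
N(\omega)\leq\sum_{n<p\leq x}\mathbf{1}_{U_p}(\omega)\Big(\frac{x}{pL_n}+1\Big)\qquad(\omega\notin G).
\]
Integrating the two bounds gives
\[
\frac{|\cM_\sB\cap[1,x]|}{x}\leq\mu(G)+\sum_{p>n}\frac{\mu(U_p\setminus G)}{p}+\frac{L_n(\pi(x)+1)}{x}.
\]
As $x\to\infty$, the last two terms tend to zero, by~\eqref{series} and the choice of $K_n$. Hence $\du(\cM_\sB)\leq\mu(G)=\dl(\cM_\sB)$.
\end{proof}

\end{document}
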